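\documentclass[a4paper,12pt]{amsart}
\usepackage[top=3cm,left=2.5cm,right=2.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\SN}{\mathcal{SN}}
\newcommand{\Nwf}{\mathcal{N}}
\newcommand{\Mwf}{\mathcal{M}}
\newcommand{\Iwf}{\mathcal{I}}
\newcommand{\bfrak}{\mathfrak{b}}
\newcommand{\cfrak}{\mathfrak{c}}
\newcommand{\dfrak}{\mathfrak{d}}
\newcommand{\Por}{\mathbb{P}}
\newcommand{\Qnm}{\dot{\mathbb{Q}}}
\newcommand{\Loc}{\mathbb{LOC}}
\newcommand{\DS}{\mathbf{DS}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\supcof}{\mathrm{supcof}}
\newcommand{\minadd}{\mathrm{minadd}}
\newcommand{\incr}{\omega^{\uparrow\omega}}
\newcommand{\leqT}{\preceq_{\mathrm{T}}}
\newcommand{\frestr}{{\upharpoonright}}
\newcommand{\menos}{\smallsetminus}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
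\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\hgt}{ht}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{teorema}{Theorem}
\renewcommand{\theteorema}{\Alph{teorema}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\title[The cofinality of $\SN$ via concentrated sets]{The cofinality of the ideal of strong measure zero sets via concentrated sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cardona and Mej\'ia proved that a generalized dominating number is a lower bound of $\cof(\SN)$, assuming their principle $\DS(\delta)$, the equality $\non(\SN)=\supcof$, and $\cf(\delta)=\cf(\non(\SN))$. We give a short proof based on sets concentrated on the finite subsets of $\omega$. It does not need the equality $\non(\SN)=\supcof$, and the same idea shows that $\DS(\dfrak)$ is a theorem of ZFC.

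We also construct their model of $\cov(\SN)<\non(\SN)<\cof(\SN)$, with $\non(\SN)$ possibly singular and $\cfrak$ in any position relative to $\cof(\SN)$, without matrix iterations or Yorioka ideals.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper gives simpler proofs of the main theorem of Cardona and Mej\'ia~\cite{CM25} on the cofinality of the strong measure zero ideal, and of the consistency result that they derive from it. We fix some terminology in order to state both.

\begin{notation}\
\begin{enumerate}[label=(\arabic*)]
\item Between functions, $\leq$ is the pointwise order and $\leq^*$ is eventual domination. A subset of $\omega^\omega$ is \emph{dominating} if it is $\leq^*$-cofinal. The cardinals $\bfrak$, $\dfrak$ and $\cfrak$ are as usual, and $\incr$ is the set of strictly increasing functions.
\item For regular $\tau$, we order $\tau^\tau$ pointwise and write $\dfrak_\tau$ for its cofinality.
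\item We identify $2^\omega$ with $\mathcal P(\omega)$, and $\Fin$ is the set of finite subsets of $\omega$.
\item For $s\in2^{<\omega}$, $[s]$ is the set of reals extending $s$. For $\sigma\in(2^{<\omega})^\omega$, put $\hgt_\sigma(n):=|\sigma(n)|$, and let $[\sigma]_\infty$ be the set of reals lying in $[\sigma(n)]$ for infinitely many $n$.
\item $\Nwf$ and $\Mwf$ are the null and meager ideals. The additivity, covering, uniformity and cofinality of an ideal are written $\add$, $\cov$, $\non$ and $\cof$.
\end{enumerate}
\end{notation}

\begin{definition}
For $f\in\omega^\omega$, an \emph{$f$-cover} of $X\subseteq2^\omega$ is a $\sigma\in(2^{<\omega})^\omega$ with $f\leq\hgt_\sigma$ and $X\subseteq\bigcup_n[\sigma(n)]$. The $\sigma$-ideal $\SN$ of \emph{strong measure zero} sets consists of the sets having an $f$-cover for every $f$.
\end{definition}

Earlier work approaches $\cof(\SN)$ through the following notions.

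\begin{definition}[{\cite{Yor02,CM25}}]
For $f\in\incr$, the \emph{Yorioka ideal} $\Iwf_f$ consists of the subsets of the sets $[\sigma]_\infty$ such that, for each $k$, $f(i^k)\leq\hgt_\sigma(i)$ for almost all $i$. Put $\minadd:=\min_f\add(\Iwf_f)$ and $\supcof:=\sup_f\cof(\Iwf_f)$.

For an ordinal $\delta$, the principle $\DS(\delta)$ says that there are a dominating family $\la f_\alpha:\alpha<\delta\ra$ in $\incr$ and sets $A_\alpha\in\Iwf_{f_\alpha}$ such that $\bigcap_{\beta<\alpha}A_\beta\notin\Iwf_{f_\alpha}$ for all $\alpha<\delta$.
\end{definition}

Yorioka~\cite{Yor02} showed that $\cof(\SN)=\dfrak_\tau$ when $\minadd=\supcof=\tau$, and Cardona~\cite{Car22} obtained the lower bound from weaker assumptions. The next theorem generalizes both lower bounds. Here $\leqT$ is the Tukey order (see Section~\ref{sec:conc}).

\begin{theorem}[Cardona and Mej\'ia {\cite[Thm.~D]{CM25}}]\label{thm:CM}
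Suppose that $\DS(\delta)$ holds, $\mu=\non(\SN)=\supcof$ and $\tau=\cf(\delta)=\cf(\mu)$. Then $\tau^\tau\leqT\SN$, $\add(\SN)\leq\tau$, $\dfrak_\tau\leq\cof(\SN)$, $\dfrak_\tau\neq\mu$ and $\mu<\cof(\SN)$.
\end{theorem}

The proof in~\cite{CM25} arranges cofinal families of the Yorioka ideals into a dominating system and builds strong measure zero sets by a double recursion along it. To apply the theorem, $\DS(\dfrak)$ is obtained from $\cov(\Mwf)=\dfrak$ by a further recursion, using perfect sets of Cohen reals over small models.

We replace all of this by one observation. An open set containing $\Fin$ contains \emph{every subset} of the range of an increasing function $h$, as soon as $h$ exceeds a fixed bound at some point. So an unbounded sequence of functions yields a sequence of copies of $2^\omega$ that converges to $\Fin$. Small sets placed independently in these copies have a union of strong measure zero, and the Tukey connection is then given by a formula.

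Call a sequence $\la h_\alpha:\alpha<\tau\ra$ in $\incr$ \emph{strongly unbounded} if $|\{\alpha<\tau: h_\alpha\leq g\}|<\tau$ for every $g\in\omega^\omega$.

\begin{teorema}\label{thm:A}
Let $\mu:=\non(\SN)$ and $\tau:=\cf(\mu)$. Assume that there is a strongly unbounded sequence of length $\tau$. This is the case if $\tau=\bfrak$, if $\tau=\cf(\dfrak)$, or if $\tau=\cf(\delta)$ and $\DS(\delta)$ holds. Then:
\begin{enumerate}[label=\rm(\alph*)]
\item $\tau^\tau\leqT\SN$, so $\add(\SN)\leq\tau$ and $\dfrak_\tau\leq\cof(\SN)$. Also $\dfrak_\tau\neq\mu$.
\item $\mu<\cof(\SN)$, and $\SN$ has a member of size $\mu$.
\end{enumerate}
\end{teorema}

This contains Theorem~\ref{thm:CM} and shows that its hypothesis $\non(\SN)=\supcof$ can be dropped, which answers a question from~\cite[Sec.~7]{CM25}. The same observation answers the question, also asked there, of whether ZFC proves an instance of $\DS$.

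\begin{teorema}\label{thm:B}
$\DS(\dfrak)$ holds.
\end{teorema}

We then reprove the main application of~\cite{CM25}, its Theorem~F, in the detailed form given in Section~6 of that paper.

\begin{teorema}[Cardona and Mej\'ia]\label{thm:C}
Let $\kappa$ be uncountable and regular, and let $\kappa\leq\lambda=\cof([\lambda]^{<\kappa})\leq\lambda_1=\lambda_1^{\aleph_0}$ and $\lambda<\lambda_2=\lambda_2^\lambda$. Suppose that $\tau:=\cf(\lambda)$ satisfies $\tau^{<\tau}=\tau$. Then some cofinality preserving poset forces:
\begin{enumerate}[label=\rm(\alph*)]
\item $\add(\Nwf)=\non(\Mwf)=\kappa$ and $\cov(\Mwf)=\cof(\Nwf)=\lambda$;
\item $\add(\SN)=\cov(\SN)=\kappa$, $\non(\SN)=\lambda$ and $\cof(\SN)=\dfrak_\tau=\lambda_2$;
\item $\cfrak=\lambda_1$.
\end{enumerate}
\end{teorema}

The original proof relies on the theory of matrix iterations with vertical support restrictions~\cite{Mej19}. We use one finite support (FS) iteration in which each iterand depends on fewer than $\kappa$ earlier coordinates. Its complete embeddings come from taking the union of two conditions, so no preservation theory is needed.

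Several ingredients are old. The link between unbounded families and sets concentrated on the rationals is due to Rothberger~\cite{Rot41}, and the compactness argument of Lemma~\ref{lem:cube} is standard in the study of selection principles (see e.g.~\cite{JMSS96}). Working inside a sequence of perfect sets is Yorioka's idea. Lemma~\ref{lem:slalom} is essentially Carlson's proof of $\add(\Nwf)\leq\add(\SN)$~\cite{Car93}; a Tukey version appears in~\cite{CMR24}. Our iteration is a plain form of Hechler's nonlinear iteration~\cite{Hec74}, which Burke and Kada~\cite{BK04} adapted to localization forcing. The preparatory forcing and the plan of the computations in Section~\ref{sec:forcing} follow~\cite{CM25}.

\medskip
\noindent\textbf{Structure of the paper.}
Section~\ref{sec:conc} contains three short lemmas on concentration. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:bounds}, and Theorem~\ref{thm:C} in Section~\ref{sec:forcing}. Section~\ref{sec:rest}, on which nothing else depends, gives condensed proofs of the other lettered theorems of~\cite{CM25}. Section~\ref{sec:q} discusses what remains open.

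\section{The Tukey order and concentrated sets}\label{sec:conc}

For directed orders $P$ and $Q$, $P\leqT Q$ means that there are maps $\Psi_-\colon P\to Q$ and $\Psi_+\colon Q\to P$ such that $\Psi_-(p)\leq q$ implies $p\leq\Psi_+(q)$. Then $\Psi_-$ sends unbounded sets to unbounded sets, and $\Psi_+$ sends cofinal sets to cofinal sets. Ideals are ordered by inclusion.

A \emph{slalom} is a function $\varphi$ on $\omega$ with $\varphi(n)\in[\omega]^{\leq n}$. It \emph{localizes} $x\in\omega^\omega$ if $x(n)\in\varphi(n)$ for almost all $n$. We code $2^{<\omega}$ by $\omega$, so slaloms can localize members of $(2^{<\omega})^\omega$. Besides basic forcing theory, we use the following classical results.

\begin{fact}\label{fact}
Let $D\subseteq\incr$ be dominating.
\begin{enumerate}[label=\rm(\alph*)]
\item\label{f:char} If $X\in\SN$ and $f\in\omega^\omega$, then $X\subseteq[\sigma]_\infty$ for some $\sigma$ with $f\leq\hgt_\sigma$. Conversely, if such a $\sigma$ exists for every $f\in D$, then $X\in\SN$.
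\item\label{f:yor} \textup{\cite{Yor02}} Each $\Iwf_f$ is a $\sigma$-ideal, and $\SN=\bigcap_{f\in D}\Iwf_f=\bigcap_{f\in\incr}\Iwf_f$.
\item\label{f:cs} \textup{\cite{CS95}} $\cf(\dfrak_\tau)>\tau$ for every infinite regular $\tau$.
\item\label{f:bar} \textup{(Bartoszy\'nski, see~\cite{BJ95})} $\add(\Nwf)$ is the least size of a subset of $\omega^\omega$ whose members are not all localized by one slalom, and $\cof(\Nwf)$ is the least size of a set of slaloms such that each real is localized by one of them.
\item\label{f:cic} \textup{\cite{BJ95}} $\add(\Nwf)\leq\non(\Mwf)$, and both $\dfrak$ and $\non(\SN)$ lie between $\cov(\Mwf)$ and $\cof(\Nwf)$.
\end{enumerate}
\end{fact}

For the first half of~\ref{f:char}, split $\omega$ into infinitely many infinite sets and cover $X$ along each of them. For the second, note that changing finitely many $\sigma(n)$ does not change $[\sigma]_\infty$.

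\begin{lemma}\label{lem:conc}
If $X\menos U\in\SN$ for every open $U\supseteq\Fin$, then $X\in\SN$.
\end{lemma}
\begin{proof}
Given $f$, use the even indices of an $f$-cover to cover the countable set $\Fin$. This gives an open $U\supseteq\Fin$. Use the odd indices to cover $X\menos U$.
\end{proof}

For $h\in\incr$, let $K_h$ be the set of all subsets of the range of $h$. The map $y\mapsto h[y]=\{h(k):k\in y\}$ is a bijection from $2^\omega$ onto $K_h$. For $B\subseteq2^\omega$, put
\[B^h:=\{y\in2^\omega: h[y]\in B\}.\]

\begin{lemma}\label{lem:copy}
If $B\in\SN$, then $B^h\in\SN$. In particular, $K_h\notin\SN$.
\end{lemma}
\begin{proof}
Given $f$, let $\sigma$ be an $(h\circ f)$-cover of $B$. If $k<f(n)$, then $h(k)<|\sigma(n)|$. Hence all $y$ with $h[y]\in[\sigma(n)]$ have the same restriction to $f(n)$, and these restrictions give an $f$-cover of $B^h$. Finally, $(K_h)^h=2^\omega\notin\SN$.
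\end{proof}

\begin{lemma}\label{lem:cube}
For each open $U\supseteq\Fin$ there is a $g_U\in\omega^\omega$ such that $K_h\subseteq U$ for every $h\in\incr$ with $h\nleq g_U$.
\end{lemma}
\begin{proof}
The set $F:=2^\omega\menos U$ is compact and consists of infinite sets. The function sending $y\in F$ to its $n$-th element (counting from $0$) is continuous, so it is bounded by some $g_U(n)$. If there is a $y\in F\cap K_h$, then its $n$-th element is at least $h(n)$ for every $n$, so $h\leq g_U$.
\end{proof}

\section{Bounds for the cofinality}\label{sec:bounds}

We first check the three cases named in Theorem~\ref{thm:A}.

\begin{lemma}\label{lem:seq}
There are strongly unbounded sequences of length $\bfrak$, of length $\cf(\dfrak)$, and of length $\cf(\delta)$ whenever $\DS(\delta)$ holds.
\end{lemma}
\begin{proof}
For $\bfrak$, take a $\leq^*$-increasing unbounded sequence in $\incr$.

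Now let $\la f_\beta:\beta<\delta\ra$ be a dominating family with no dominating proper initial segment. Then $\delta$ is a limit ordinal, since a dominating family stays dominating when one function is removed. Let $\la\delta_\alpha:\alpha<\cf(\delta)\ra$ be increasing and cofinal in $\delta$, and pick $h_\alpha\in\incr$ with $h_\alpha\nleq^*f_\beta$ for all $\beta<\delta_\alpha$. Given $g$, find $\beta$ with $g\leq^*f_\beta$. Then $h_\alpha\leq g$ implies $\delta_\alpha\leq\beta$, so the sequence is strongly unbounded.

This applies to any dominating family of length $\dfrak$. It also applies to a witness of $\DS(\delta)$: if $\alpha<\delta$ and $\la f_\beta:\beta<\alpha\ra$ were dominating, Fact~\ref{fact}\ref{f:yor} would give $\bigcap_{\beta<\alpha}A_\beta\in\SN\subseteq\Iwf_{f_\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\la h_\alpha:\alpha<\tau\ra$ be strongly unbounded. We claim:
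\begin{equation}\tag{$\star$}
\text{if $Z_\alpha\subseteq K_{h_\alpha}$ and $|Z_\alpha|<\mu$ for all $\alpha<\tau$, then }Z:=\bigcup_{\alpha<\tau}Z_\alpha\in\SN.
\end{equation}
Indeed, let $U\supseteq\Fin$ be open. By Lemma~\ref{lem:cube}, $Z\menos U\subseteq\bigcup\{Z_\alpha:h_\alpha\leq g_U\}$. This is a union of fewer than $\cf(\mu)$ sets of size ${<}\mu$, so it has size ${<}\mu$ and belongs to $\SN$. Now apply Lemma~\ref{lem:conc}.

Fix $Y\notin\SN$ of size $\mu$, and write it as an increasing union $\bigcup_{\xi<\tau}Y_\xi$ of sets of size ${<}\mu$.

(a): For $z\in\tau^\tau$, $B\in\SN$ and $\alpha<\tau$, define
\[\Psi_-(z):=\bigcup_{\alpha<\tau}\{h_\alpha[y]:y\in Y_{z(\alpha)}\},\qquad
\Psi_+(B)(\alpha):=\min\{\xi<\tau:Y_\xi\nsubseteq B^{h_\alpha}\}.\]
The first set is in $\SN$ by~$(\star)$. The minimum exists because $B^{h_\alpha}\in\SN$ by Lemma~\ref{lem:copy}, while $Y\notin\SN$. If $\Psi_-(z)\subseteq B$, then $Y_{z(\alpha)}\subseteq B^{h_\alpha}$, so $z(\alpha)<\Psi_+(B)(\alpha)$ for every $\alpha$. Thus $\tau^\tau\leqT\SN$, and $\dfrak_\tau\leq\cof(\SN)$. The constant functions are unbounded in $\tau^\tau$, so $\add(\SN)\leq\tau$. Lastly, $\dfrak_\tau\neq\mu$ by Fact~\ref{fact}\ref{f:cs}.

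(b): Let $\la B_y:y\in Y\ra$ be any family in $\SN$. For $y\in Y$, let $\alpha(y)$ be least with $y\in Y_{\alpha(y)}$. The set $K_{h_{\alpha(y)}}\menos B_y$ is not in $\SN$ by Lemma~\ref{lem:copy}, so it has size ${\geq}\mu$. Hence we can choose pairwise distinct points $x_y\in K_{h_{\alpha(y)}}\menos B_y$. The set $\{x_y:y\in Y\}$ has size $\mu$, is in $\SN$ by~$(\star)$, and is contained in no $B_y$.
\end{proof}

\begin{corollary}[{\cite[Thm.~C]{CM25}}]
Assume $\DS(\delta)$. If $\cf(\delta)=\cf(\non(\SN))$, then $\non(\SN)<\cof(\SN)$ and $\SN$ has a member of size $\non(\SN)$. If $\delta\leq\non(\SN)$, then $\delta<\cof(\SN)$.
\end{corollary}
\begin{proof}
The first assertion is Theorem~\ref{thm:A}(b). It gives the second when $\delta=\non(\SN)$. Otherwise, use $\non(\SN)\leq\cof(\SN)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Fix a dominating family $\la d_\alpha:\alpha<\dfrak\ra$. We choose $f_\alpha\geq d_\alpha$ and $A_\alpha$ by recursion, so that each $A_\alpha$ is a $G_\delta$ set containing $\Fin$.

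At stage $\alpha$, the set $\bigcap_{\beta<\alpha}A_\beta$ is an intersection of fewer than $\dfrak$ open sets $U\supseteq\Fin$. The functions $g_U$ do not form a dominating family, so some $h\in\incr$ is below none of them. By Lemma~\ref{lem:cube}, $K_h\subseteq\bigcap_{\beta<\alpha}A_\beta$. Since $K_h\notin\SN$, there is an $f$ with $K_h\notin\Iwf_f$. Take $f_\alpha\in\incr$ above $f$ and $d_\alpha$. Then $\Iwf_{f_\alpha}\subseteq\Iwf_f$, so $\bigcap_{\beta<\alpha}A_\beta\notin\Iwf_{f_\alpha}$. As $\Fin\in\Iwf_{f_\alpha}$, we can choose $A_\alpha=[\sigma]_\infty\in\Iwf_{f_\alpha}$ containing $\Fin$.
\end{proof}

The upper bound in Theorem~\ref{thm:C} will come from the next lemma.

\begin{lemma}\label{lem:slalom}
Let $D\subseteq\incr$ be dominating. One can assign reals $\la\sigma^X_f:f\in D\ra$ to each $X\in\SN$, and a set $B(\bar\varphi)\in\SN$ to each sequence $\bar\varphi=\la\varphi_f:f\in D\ra$ of slaloms, so that $X\subseteq B(\bar\varphi)$ whenever $\varphi_f$ localizes $\sigma^X_f$ for all $f\in D$.
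\end{lemma}
\begin{proof}
Choose $\sigma^X_f$ with $X\subseteq[\sigma^X_f]_\infty$ and $|\sigma^X_f(n)|\geq f(n^2+n)$ for all $n$. Given $\bar\varphi$, define $\rho_f\in(2^{<\omega})^\omega$ as follows. For each $n$, list the strings in $\varphi_f(n)$ of length ${\geq}f(n^2+n)$ at positions in $[n^2,n^2+n)$. Fill every unused position $k$ with a string of length $f(k)$. Then $f\leq\hgt_{\rho_f}$, so $B(\bar\varphi):=\bigcap_{f\in D}[\rho_f]_\infty\in\SN$ by Fact~\ref{fact}\ref{f:char}. If $\varphi_f$ localizes $\sigma_f^X$, then $[\sigma^X_f]_\infty\subseteq[\rho_f]_\infty$.
\end{proof}

\section{FS iterations with restricted memory}\label{sec:forcing}

In this section we prove Theorem~\ref{thm:C}, so assume its hypotheses. We use two standard $\sigma$-linked posets (see~\cite{BJ95}). \emph{Localization forcing} $\Loc$ has size $\cfrak$ and adds a slalom that localizes all ground model reals. \emph{Cohen forcing} is viewed as adding a point $c$ of $(2^\omega)^\omega$, a space homeomorphic to $2^\omega$. If $c$ is Cohen over a model $M$, then
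\begin{equation}\tag{$\dagger$}
\la c(n)\frestr f(n):n<\omega\ra\text{ is an $f$-cover of $2^\omega\cap M$ for every $f\in\omega^\omega\cap M$,}
\end{equation}
because, for each $x\in2^\omega\cap M$, the points $c$ whose sequence covers $x$ form a dense open set coded in $M$.

\subsection*{Preparation}
First, $\tau\geq\kappa$. Otherwise $\lambda>\kappa$, and a cofinal family in $[\lambda]^{<\kappa}$ of size $\lambda$ splits into $\tau$ subfamilies of size ${<}\lambda$. The union of each subfamily misses some point of $\lambda$, and no member of the family contains all these points.

Force with the partial functions from $\lambda_2\times\tau$ to $\tau$ of size ${<}\tau$. This poset is ${<}\tau$-closed and $\tau^+$-cc, so it preserves cofinalities, $\cof([\lambda]^{<\kappa})=\lambda$ and $\lambda_1^{\aleph_0}=\lambda_1$. Counting nice names gives $2^\lambda\leq\lambda_2$. Any family of fewer than $\lambda_2$ functions in $\tau^\tau$ lies in the extension by fewer than $\lambda_2$ of the generic functions, and so does not dominate the others. Thus the resulting model, which we call $V$, satisfies
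\[\dfrak_\tau=\lambda^\lambda=\lambda_2.\]

All further forcing is ccc. It preserves $\dfrak_\tau=\lambda_2$, because each new function in $\tau^\tau$ is bounded by an old one, and each infinite set of old functions is contained in an old set of the same size. Likewise, each new member of $[\lambda]^{<\kappa}$ is contained in an old one.

In $V$, let $\la b_\xi:\xi<\lambda\ra$ list a cofinal subfamily of $[\lambda]^{<\kappa}$ that contains $\emptyset$, with each member listed $\lambda$ times. Define the \emph{memory} of $\xi<\lambda$ recursively by
\[a_\xi:=\bigcup\{a_\eta\cup\{\eta\}:\eta\in b_\xi\cap\xi\}.\]
Say that $A\subseteq\lambda$ is \emph{closed} if $a_\xi\subseteq A$ for all $\xi\in A$. By induction, $a_\xi$ is a closed subset of $\xi$ of size ${<}\kappa$. Ordinals ${\leq}\lambda$ and unions of closed sets are closed. The set $L:=\{\xi<\lambda:a_\xi=\emptyset\}$ has size $\lambda$. Since $\tau\geq\kappa$, every member of $[\lambda]^{<\kappa}$ is bounded in $\lambda$, and hence is contained in $a_\xi$ for some $\xi\notin L$.

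\subsection*{The iteration}
Add $\lambda_1$ Cohen reals to $V$, obtaining a model $W$ of $\cfrak=\lambda_1=\lambda_1^{\aleph_0}$. In $W$, by recursion on $\xi\leq\lambda$, define the posets $\Por_A$ for closed $A\subseteq\xi$ and, if $\xi<\lambda$, a $\Por_{a_\xi}$-name $\Qnm_\xi$:
\begin{itemize}
\item $\Qnm_\xi$ names Cohen forcing if $\xi\in L$. Otherwise it names $\Loc$ as computed in the $\Por_{a_\xi}$-extension.
\item A condition in $\Por_A$ is a finite function $p$ with $\dom p\subseteq A$ such that each $p(\eta)$ is a $\Por_{a_\eta}$-name for a member of $\Qnm_\eta$. We use one name from each class of names forced to be equal.
\item $q\leq p$ iff $\dom p\subseteq\dom q$ and $q\frestr a_\eta\Vdash_{\Por_{a_\eta}}q(\eta)\leq p(\eta)$ for all $\eta\in\dom p$.
\end{itemize}
Restriction to a closed set preserves $\leq$, and it follows that $\leq$ is transitive.

\begin{lemma}\label{lem:it}
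If $A\subseteq B$ are closed, then $\Por_A$ is a complete subposet of $\Por_B$. Moreover, $\Por_\lambda$ is ccc and forces $\cfrak=\lambda_1$.
\end{lemma}
\begin{proof}
Let $p\in\Por_B$, and let $q\leq p\frestr A$ in $\Por_A$. Then $r:=q\cup p\frestr(B\menos A)$ extends both $q$ and $p$. Indeed, the only nontrivial requirement is at $\eta\in A\cap\dom p$, and there $r\frestr a_\eta=q\frestr a_\eta$. So $p\frestr A$ is a reduction of $p$ to $\Por_A$, which proves the first assertion.

In particular, $\Qnm_\xi$ is a $\Por_\xi$-name, and a condition $q\in\Por_\xi$ forces an inequality between two $\Por_{a_\xi}$-names for members of $\Qnm_\xi$ iff $q\frestr a_\xi$ does. Also, densely many conditions force a given $\Por_\xi$-name for a member of $\Qnm_\xi$ to equal such a $\Por_{a_\xi}$-name. Hence $p\mapsto(p\frestr\xi,p(\xi))$, defined on the dense set of $p\in\Por_{\xi+1}$ with $\xi\in\dom p$, is a dense embedding into $\Por_\xi\ast\Qnm_\xi$. At limit stages we take unions, so $\la\Por_\xi:\xi\leq\lambda\ra$ is an FS iteration.

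A $\sigma$-linked poset remains $\sigma$-linked in any larger model, so $\Por_\lambda$ is ccc. The iteration has length ${\leq}\lambda_1=\lambda_1^{\aleph_0}$ and each iterand has size at most the continuum, so the usual count of nice names gives $\cfrak=\lambda_1$.
\end{proof}

From now on, work in the $\Por_\lambda$-extension of $W$. For closed $A$, let $W_A$ be the intermediate $\Por_A$-extension. Coordinate $\xi$ adds a Cohen real $c_\xi$ if $\xi\in L$, and a slalom $\varphi_\xi$ otherwise.

\begin{lemma}\label{lem:model}\
\begin{enumerate}[label=\rm(\alph*)]
\item\label{m:1} Any fewer than $\kappa$ reals belong to a single $W_{a_\xi}$ with $\xi\notin L$.
\item\label{m:2} If $\xi\notin L$, then $\varphi_\xi$ localizes every real of $W_{a_\xi}$.
\item\label{m:3} If $A$ is closed and $\xi\in L\menos A$, then $c_\xi$ is Cohen over $W_A$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{m:1}: A nice name for a real involves countably many coordinates. So the names for the given reals involve fewer than $\kappa$ coordinates, and some $a_\xi$ with $\xi\notin L$ contains them all.

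\ref{m:2}: This is the choice of $\Qnm_\xi$.

\ref{m:3}: The set $A\cup\{\xi\}$ is closed, $a_\xi=\emptyset$, and $\xi\notin a_\eta$ for $\eta\in A$. So $\Por_{A\cup\{\xi\}}$ is equivalent to the product of $\Por_A$ with Cohen forcing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Cofinalities are preserved, and we already know that $\cfrak=\lambda_1$ and $\dfrak_\tau=\lambda_2$.

\emph{Measure and category.} Lemma~\ref{lem:model}\ref{m:1},\ref{m:2} and Fact~\ref{fact}\ref{f:bar} give $\kappa\leq\add(\Nwf)$ and $\cof(\Nwf)\leq\lambda$. Each Borel meager set is coded in some $W_{a_\eta}$, so by Lemma~\ref{lem:model}\ref{m:3} it contains $c_\xi$ for fewer than $\kappa$ indices $\xi\in L$. Hence any $\kappa$ of the $c_\xi$ form a nonmeager set, and fewer than $\lambda$ meager sets cannot contain them all. That is, $\non(\Mwf)\leq\kappa$ and $\lambda\leq\cov(\Mwf)$. By Fact~\ref{fact}\ref{f:cic}, (a) holds and $\dfrak=\non(\SN)=\lambda$.

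\emph{Cofinality.} Theorem~\ref{thm:A} now gives $\lambda_2=\dfrak_\tau\leq\cof(\SN)$. For the converse, apply Lemma~\ref{lem:slalom} to a dominating family $D=\{f_i:i<\lambda\}$. Given $X\in\SN$, choose $s\colon\lambda\to\lambda$ with $\sigma^X_{f_i}\in W_{a_{s(i)}}$ for all $i$. By the ccc over $V$, each $s(i)$ has only countably many possible values. So there is a $t\colon\lambda\to\lambda\menos L$ in $V$ with $a_{s(i)}\subseteq a_{t(i)}$ for all $i$. Then $X\subseteq B(\la\varphi_{t(i)}:i<\lambda\ra)$. There are only $\lambda_2$ such functions $t$ in $V$, so $\cof(\SN)\leq\lambda_2$.

\emph{Additivity.} Given fewer than $\kappa$ sets $X\in\SN$, for each $f\in D$ one slalom localizes all the reals $\sigma^X_f$. So Lemma~\ref{lem:slalom} gives one member of $\SN$ containing all these sets, and $\kappa\leq\add(\SN)\leq\cov(\SN)$.

\emph{Covering.} Split $L$ into sets $L_j$ $(j<\kappa)$ of size $\lambda$, and put
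\[S_j:=\bigcup\{2^\omega\cap W_{a_\eta}:\eta<\lambda,\ a_\eta\cap L_j=\emptyset\}.\]
Every $a_\eta$ misses some $L_j$, so the sets $S_j$ cover $2^\omega$. To see that $S_j\in\SN$, let $f\in\omega^\omega$, say $f\in W_{a_\zeta}$, and pick $\xi\in L_j\menos a_\zeta$. Whenever $a_\eta\cap L_j=\emptyset$, the real $c_\xi$ is Cohen over $W_{a_\eta\cup a_\zeta}$. By~$(\dagger)$, $\la c_\xi(n)\frestr f(n):n<\omega\ra$ is an $f$-cover of $S_j$. Therefore $\cov(\SN)\leq\kappa$.
\end{proof}

\section{Further bounds for the cofinality and the covering}\label{sec:rest}

The three remaining lettered theorems of~\cite{CM25} were not needed above. We include direct proofs for completeness. The arguments are those of~\cite{CM25} and, for the last theorem, of Pawlikowski~\cite{Paw90}, with the auxiliary notions removed. We claim no new idea in this section.

\begin{theorem}[{\cite[Thm.~A]{CM25}}]
$\cof(\SN)$ is at most the least number of boxes $\prod_{i<\dfrak}s_i$, with $s_i\in[\supcof]^{<\minadd}$, that cover the set of functions from $\dfrak$ to $\supcof$.
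\end{theorem}
\begin{proof}
Let $\{f_i:i<\dfrak\}\subseteq\incr$ be dominating, and let $\{B^i_j:j<\supcof\}$ be cofinal in $\Iwf_{f_i}$. Each box gives a set $\bigcap_i\bigcup_{j\in s_i}B^i_j\in\SN$. For $X\in\SN$, choose $t$ with $X\subseteq B^i_{t(i)}$ for all $i$. Any box containing $t$ gives a superset of $X$.
\end{proof}

\begin{theorem}[{\cite[Thm.~B]{CM25}}]
Let $\la f_\alpha,A_\alpha:\alpha<\delta\ra$ witness $\DS(\delta)$. For $\alpha<\delta$, suppose that $\{C^\alpha_j:j\in J_\alpha\}\subseteq\Iwf_{f_\alpha}$ and $\sum_{\beta<\alpha}|J_\beta|<\non(\SN)$. Then some $K\in\SN$ of size $\sum_{\alpha<\delta}|J_\alpha|$ is contained in no $C^\alpha_j$.
\end{theorem}
\begin{proof}
As seen in Lemma~\ref{lem:seq}, $\delta$ is a limit ordinal. Each set $\bigcap_{\beta<\alpha}A_\beta\menos C^\alpha_j$ is outside $\Iwf_{f_\alpha}$, so it has size ${\geq}\non(\SN)$. Proceeding in order of $\alpha$, choose pairwise distinct points $x^\alpha_j$ in these sets, and let $K$ be the set of all of them. Then $K\menos A_\beta\subseteq\{x^\alpha_j:\alpha\leq\beta,\ j\in J_\alpha\}$ has size ${<}\non(\SN)$. So $K\in\Iwf_{f_\beta}$ for all $\beta<\delta$, that is, $K\in\SN$.
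\end{proof}

A poset has \emph{precaliber} $\theta$ if any $\theta$ conditions include $\theta$ that form a centered set.

\begin{theorem}[{\cite[Thm.~E]{CM25}}]
Let $\theta$ be uncountable and regular, and let $\pi$ be an ordinal of uncountable cofinality that can be partitioned into $\lambda\geq\theta$ cofinal sets. Let $\la\Por_\xi:\xi\leq\pi\ra$ be a chain of complete subposets, with extensions $V_\xi$, such that:
\begin{enumerate}[label=\rm(\roman*)]
\item $\Por_\pi=\bigcup_{\xi<\pi}\Por_\xi$ is $\cf(\pi)$-cc, and each $V_{\xi+1}$ contains a Cohen real over $V_\xi$;
\item if $\eta\leq\pi$ and $\cf(\eta)=\theta$, then $\Por_\eta=\bigcup_{\xi<\eta}\Por_\xi$ is $\theta$-cc and forces that $\Por_\pi/\Por_\eta$ has precaliber $\theta$.
\end{enumerate}
Then $\Por_\pi$ forces $\cov(\SN)\leq\theta$ and $\lambda\leq\non(\SN)$.
\end{theorem}
\begin{proof}
By (ii) with $\eta=\theta$, $\Por_\pi$ is $\theta$-cc. In $V_\pi$, let $H_\xi$ be the intersection of the open sets coded in $V_{\xi+1}$ that contain $2^\omega\cap V_\xi$. If $A\subseteq\pi$ is cofinal, then every $f\in\omega^\omega$ lies in $V_\xi$ for some $\xi\in A$, so $S_A:=\bigcap_{\xi\in A}H_\xi\in\SN$ by~$(\dagger)$.

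We claim that each real $x$ is outside $H_\xi$ for fewer than $\theta$ indices $\xi$. Otherwise, let $\eta$ be the supremum of the first $\theta$ such indices. By the $\theta$-cc, $\cf(\eta)=\theta$ in the ground model. In $V_\eta$, choose an increasing cofinal sequence $\la\xi_i:i<\theta\ra$ in $\eta$, open sets $U_i\supseteq2^\omega\cap V_{\xi_i}$ coded in $V_{\xi_i+1}$, and conditions $p_i\in\Por_\pi/\Por_\eta$ forcing $\dot x\notin U_i$. Passing to a subsequence, we may assume that the $p_i$ are centered, so no finitely many $U_i$ cover $2^\omega$. By compactness, some real $y\in V_\eta$ lies in no $U_i$. But (ii) gives $y\in V_{\xi_i}$ for some $i$, a contradiction.

Now let $A$ range over the given partition. Each real lies in all but fewer than $\theta$ of the sets $S_A$. So any $\theta$ of them cover $2^\omega$, and any set of fewer than $\lambda$ reals is contained in one of them.
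\end{proof}

\section{Open questions}\label{sec:q}

By Theorem~\ref{thm:B}, $\dfrak$ is the least $\delta$ for which $\DS(\delta)$ holds. In particular, $\DS(\omega_2)$ holds in Laver's model, where $\non(\SN)=\aleph_1<\bfrak$. So $\DS(\delta)$ implies neither $\cf(\delta)\leq\non(\SN)$ nor $\bfrak\leq\non(\SN)$. This settles further questions from~\cite[Sec.~7]{CM25}.

Theorem~\ref{thm:A} does need some hypothesis on $\tau$. As noted in~\cite{CM25}, a model of Goldstern, Judah and Shelah~\cite{GJS93} satisfies $\dfrak=\aleph_1$ and $\non(\SN)=\cof(\SN)=\aleph_2$. Our method leaves the following open.

\begin{question}[{\cite{Yor02,CM25}}]
Does ZFC prove $\aleph_1<\cof(\SN)$? Does it prove $\dfrak\leq\cof(\SN)$?
\end{question}

By Theorem~\ref{thm:A}(b), a model of $\cof(\SN)=\aleph_1$ would have to satisfy $\bfrak>\aleph_1$.

\end{document}
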